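# On Tetrads with Equal Torsion Vector and Axial Vector in Lewis-Papapetrou Space-Time in Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two tetrads of a stationary axisymmetric space-time have the same torsion vector and torsion axial vector. For the diagonal Lewis-Papapetrou tetrad, the Lorentz factors depending on $\rho$ and $z$ that preserve both vectors are, up to constants, the null rotations generated by a plane harmonic function. In any stationary axisymmetric space-time, at most two symmetric tetrads that are smooth on the axis share both vectors, up to constant transformations, and two do occur. In Kerr and other asymptotically flat Lewis-Papapetrou space-times of non-zero mass, every bounded time-independent factor preserving the two vectors of the Cartesian tetrad is constant. We also find which factors preserve the Einstein and Landau-Lifshitz densities of the diagonal tetrad.

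## 1. Introduction

General Relativity describes gravity by a metric, while Teleparallel Gravity uses a tetrad. A metric has many tetrads, related by local Lorentz factors, and their torsions differ. This affects the torsion vector $V$, the axial vector $A$ that governs the spin precession of a Dirac particle [1, 2], and the energy-momentum complexes.

Sharif and Amir [3] studied a tetrad of the Lewis-Papapetrou metric. Alofi and Gad [4] showed that two tetrads of this metric, related by a constant rotation, give the same $V$, $A$ and energy-momentum densities. They proposed that such invariance depends on whether the Lorentz factor involves the tetrad components.

Factors preserving parts of the torsion have been studied in other settings. Kopczyński and Nester [5] considered deformations preserving $A$. Itin [6] obtained Maxwell-type invariance equations for infinitesimal factors. Ferraro and Fiorini [7] characterized the factors preserving the torsion scalar. The symmetric tetrads are described in [8]. We know of no earlier classification or uniqueness theorem for the pair $(V,A)$ in these space-times.

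Call two tetrads *equivalent* if their Lorentz factor is constant. Call them *mates* if they are inequivalent and have the same $V$ and $A$. We prove the following, without using field equations.

1. The mates of the diagonal tetrad that depend only on $\rho,z$ are given explicitly by harmonic functions (Theorem 1).
2. A symmetric tetrad that is smooth on the axis has at most one mate of the same kind, and this bound is attained (Theorem 2).
3. For non-zero mass, the Cartesian tetrad has no bounded stationary mate, axisymmetric or not (Theorem 3).
4. Apart from one explicit exception, a factor $\Lambda(\rho,z)$ preserving all the quantities of [4] is constant (Theorem 4).

The problem resembles Bonnet's problem of surfaces with equal metric and mean curvature [9]. Theorem 2 is an analogue of the Lawson-Tribuzy bound [10], with a different proof. Our pairs are modelled on those of Kamberov, Pedit and Pinkall [11]. The link between spinor equations and orthonormal frames is also known, see [12].

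Section 2 gives the formalism and treats the diagonal tetrad. Sections 3 and 4 deal with the axis and with infinity. Section 5 concerns energy and momentum, and Section 6 concludes.

## 2. Teleparallel version of the Lewis-Papapetrou space-time

We use $\eta_{ab}=\mathrm{diag}(1,-1,-1,-1)$ and $\varepsilon^{0123}=1$. All tetrads $h_a=h_a{}^\mu\partial_\mu$ are smooth, with a common orientation and time orientation. The torsion and its two vectors are
$$T=h_a\otimes dh^a,\qquad V_\mu=T^\nu{}_{\nu\mu},\qquad A^a=\tfrac16\varepsilon^{abcd}T_{bcd}.$$
Let $h'_a=h_b\Lambda^b{}_a$ and $\Omega=d\Lambda\,\Lambda^{-1}$. Then $T'=T-h_b\otimes\Omega^b{}_c\wedge h^c$. In the frame $h_a$ the changes are
$$\Delta T_{bcd}=\Omega_{bc}(h_d)-\Omega_{bd}(h_c),\quad \Delta V_d=-\Omega^b{}_d(h_b),\quad \Delta A^a=\tfrac13\varepsilon^{abcd}\Omega_{bc}(h_d).\tag{2.1}$$

Let $\sigma^0=1$ and let $\sigma^j$ be the Pauli matrices. Lift $\Lambda$ to $U\in SL(2,\mathbb C)$ by $U^\dagger\sigma^bU=\Lambda^b{}_a\sigma^a$, passing to the universal cover if necessary. Put $\mathcal D=\sigma^ah_a$.

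**Lemma 1.** *We have*
$$\sigma^a\big(\Delta V_a+\tfrac{3i}{2}\Delta A_a\big)=-2(\mathcal DU)U^{-1}.\tag{2.2}$$
*In particular, $\Lambda$ preserves $V$ and $A$ if and only if $\mathcal DU=0$.*

*Proof.* Write $h_a(U)U^{-1}=\frac12F_{aj}\sigma^j$ with $F=E-iB$ and $E,B$ real. Differentiating the definition of $U$ gives $\Omega^0{}_j(h_a)=E_{aj}$ and $\Omega^i{}_j(h_a)=-\varepsilon_{ijk}B_{ak}$. Abbreviate $\operatorname{div}F=F_{jj}$ and $(\operatorname{curl}F)_j=\varepsilon_{jik}F_{ik}$. Then (2.1) reads
$$\Delta V_0=-\operatorname{div}E,\qquad \Delta V_j=-E_{0j}-(\operatorname{curl}B)_j,$$
$$\Delta A_0=\tfrac23\operatorname{div}B,\qquad \Delta A_j=\tfrac23\big(B_{0j}-(\operatorname{curl}E)_j\big).$$
Compare this with $2(\mathcal DU)U^{-1}=\operatorname{div}F+\big(F_{0j}+i(\operatorname{curl}F)_j\big)\sigma^j$. ∎

The Lewis-Papapetrou line element is
$$ds^2=e^{2\psi}(dt-\omega\, d\theta)^2-e^{2(\gamma-\psi)}(d\rho^2+dz^2)-\rho^2e^{-2\psi}d\theta^2,\tag{2.3}$$
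where $\psi,\gamma,\omega$ are arbitrary smooth functions of $\rho,z$. The tetrad of [4], which we call diagonal, is
$$\tilde h_0=e^{-\psi}\partial_t,\quad \tilde h_1=e^{\psi-\gamma}\partial_\rho,\quad \tilde h_2=\rho^{-1}e^{\psi}(\partial_\theta+\omega\partial_t),\quad \tilde h_3=e^{\psi-\gamma}\partial_z .$$
In the rest of this section we consider tetrads $\tilde h\Lambda(\rho,z)$ over a simply connected domain $D$ of the half-plane $\rho>0$.

On functions of $\rho,z$ we have $\sigma^a\tilde h_a=e^{\psi-\gamma}\sigma^1(\partial_\rho-i\sigma^2\partial_z)$. Choose a unitary basis in which $\sigma^2=\mathrm{diag}(1,-1)$, and put $\partial=\frac12(\partial_\rho-i\partial_z)$. Write
$$\partial U\,U^{-1}=\begin{pmatrix}p&q\\P&-p\end{pmatrix},\qquad \bar\partial U\,U^{-1}=\begin{pmatrix}-n&Q\\m&n\end{pmatrix}.$$
By (2.2), giving $V$ and $A$ is the same as giving $p,q,m,n$. The integrability conditions are
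$$PQ=\bar\partial p+\partial n+qm,\qquad \bar\partial P-2nP=\partial m+2pm,\qquad \partial Q-2pQ=\bar\partial q+2qn.\tag{2.4}$$
Each solution determines $U$ up to a constant right factor. Hence the classes of tetrads with given $V$ and $A$ correspond one-to-one to the solutions $(P,Q)$ of (2.4).

**Theorem 1.** *Among tetrads depending only on $(\rho,z)\in D$, the following hold.*

*(a) A factor preserves $V$ and $A$ of $\tilde h$ if and only if*
$$\Lambda=\exp(k\wedge w)\,\Lambda_0,\qquad k=\tilde h_0\pm\tilde h_2,\qquad w=\chi_\rho\tilde h_1+\chi_z\tilde h_3,\tag{2.5}$$
*where $\Lambda_0$ is constant and $\chi_{\rho\rho}+\chi_{zz}=0$. Here $(k\wedge w)^b{}_c=k^bw_c-w^bk_c$.*

*(b) Any tetrad with two inequivalent mates has infinitely many inequivalent mates on some disc in $D$.*

*Proof.* (a) Here $p=q=m=n=0$. By (2.4), $P$ is holomorphic, $Q$ is antiholomorphic and $PQ=0$. So one of them vanishes identically, and $U$ is a unipotent triangular matrix times a constant.

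In our basis the diagonal entries of $\sigma^a\tilde h_a$ are $\tilde h_0\pm\tilde h_2$, and this matrix transforms into $U^\dagger\sigma^a\tilde h_aU$. The unipotent factor is therefore a null rotation $\exp(k\wedge w)$, with $w=u\tilde h_1+v\tilde h_3$.

These null rotations commute, so $\Omega=k\wedge(du\,\tilde h_1+dv\,\tilde h_3)$. By (2.1), $\Delta V$ and $\Delta A$ are nowhere-zero multiples of $u_\rho+v_z$ and $u_z-v_\rho$. Both vanish exactly when $(u,v)$ is the gradient of a harmonic function.

(b) A mate corresponds to a solution $(P+\delta,Q+\epsilon)$ with $(\delta,\epsilon)\not\equiv0$. This means
$$\bar\partial\delta=2n\delta,\qquad \partial\epsilon=2p\epsilon,\qquad P\epsilon+Q\delta+\delta\epsilon=0 .$$
Locally $\delta$ is a nowhere-zero function times a holomorphic one, so it vanishes identically or at isolated points. The same holds for $\epsilon$, and for differences of such solutions.

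If $\epsilon\equiv0$ for one of the two mates, then $Q\equiv0$, and $(\lambda\delta,0)$ is a solution for every $\lambda\in\mathbb C$. The case $\delta\equiv0$ is symmetric.

Otherwise take a disc on whose closure the functions $\delta,\epsilon$ of both mates have no zeros. There the equations are affine in the reciprocals:
$$\bar\partial(1/\delta)=-2n/\delta,\qquad \partial(1/\epsilon)=-2p/\epsilon,\qquad P/\delta+Q/\epsilon=-1 .$$
The complex affine line through the two solutions consists of solutions, and those close to the first have no zeros. ∎

Thus non-constant factors can preserve both vectors. On the other hand, the boost of rapidity $z$ in the $(0,2)$-plane involves none of $\psi,\gamma,\omega$, yet it gives $\Delta A^1=-\frac23e^{\psi-\gamma}$. The criterion proposed in [4] should therefore be replaced by $\mathcal DU=0$.

## 3. Tetrads regular on the axis

Let $N\subset\mathbb R^3$ be a connected open set that meets the $z$-axis and is invariant under the rotations $R_\alpha$ about it. Let $g$ be any smooth metric on $\mathbb R\times N$ that is invariant under time translations and under $R_\alpha$, with $\partial_t$ time-like. It need not have the form (2.3).

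Call a tetrad *regular* if it is smooth on $\mathbb R\times N$, independent of $t$, and satisfies $(R_\alpha)_*h_a=h_b(R_\alpha)^b{}_a$, as $(\partial_t,\partial_x,\partial_y,\partial_z)$ does. This is the regular branch of [8], with smoothness on the axis.

On the axis, $h_0,h_3$ span the same plane as $\partial_t,\partial_z$, and $h_1+ih_2$ is a multiple of $\partial_x+i\partial_y$. Near an axis point, the matrix $U$ relating two regular tetrads is *equivariant*:
$$U(R_\alpha x)=e^{-i\alpha\sigma^3/2}\,U(x)\,e^{i\alpha\sigma^3/2}.\tag{3.1}$$
We now use the standard basis, $\sigma^3=\mathrm{diag}(1,-1)$. On the axis, (3.1) gives $U=\mathrm{diag}(e^{f},e^{-f})$ with $f=f(z)$ complex.

Put $\bar\sigma^a=(1,-\sigma^j)$. Applying $\bar\sigma^ah_a$ to $\mathcal DY=0$ gives
$$\eta^{ab}h_ah_bY+\tfrac12\bar\sigma^a\sigma^b[h_a,h_b]Y=0.\tag{3.2}$$
For $t$-independent $Y$ the principal part is $g^{ij}\partial_i\partial_j$, which is elliptic because $\partial_t$ is time-like.

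We use Aronszajn's theorem [13] in the following form. Consider a linear second-order system with smooth coefficients and real scalar elliptic principal part on a connected domain. A solution that vanishes to infinite order at one point vanishes identically.

**Lemma 2.** *Let $h$ be regular. Let $Y$ be a $t$-independent matrix solution of $\mathcal DY=0$ that is equivariant near a segment of the axis and vanishes on it. Then $Y\equiv0$.*

*Proof.* Expand $Y$ in powers of $x,y$ along the segment. Suppose $Y_k$ is the first non-zero term, of degree $k\ge1$. The terms of degree $k-1$ in $\mathcal DY=0$ give
$$\begin{pmatrix}0&h_1-ih_2\\h_1+ih_2&0\end{pmatrix}_{\rm axis}Y_k=0 .$$
So the first row of $Y_k$ is proportional to $(x+iy)^k$ and the second to $(x-iy)^k$. By (3.1), the entries of the first row have rotation weights $0,-1$, and those of the second have weights $1,0$. Since $k\geq1$, this forces $Y_k=0$. Thus $Y$ vanishes to infinite order, and Aronszajn's theorem applies. ∎

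**Lemma 3.** *For each regular $h$ there is a function $\kappa(z)$ such that every $t$-independent equivariant solution of $\mathcal DU=0$, $\det U=1$, satisfies*
$$f_z\,(f_z-\kappa)=0\tag{3.3}$$
*on the axis. If all commutators $[h_a,h_b]$ vanish on the axis, then $\kappa=0$.*

*Proof.* Let $W=dU\,U^{-1}$ and $W_a=W(h_a)$, which are traceless. Put $Y=U$ in (3.2), multiply on the right by $U^{-1}$ and take the trace:
$$\eta^{ab}\operatorname{tr}(W_aW_b)+\tfrac12\operatorname{tr}\big(\bar\sigma^a\sigma^b\,W([h_a,h_b])\big)=0.\tag{3.4}$$
On the axis put $z_a=h_a(z)$. Then $W_0=z_0f_z\sigma^3$ and $W_3=z_3f_z\sigma^3$. Equivariance gives
$$W_1=\lambda\sigma^1+\nu\sigma^2,\qquad W_2=\lambda\sigma^2-\nu\sigma^1$$
with complex $\lambda,\nu$. The equation $\sigma^aW_a=0$ becomes
$$(z_3f_z+2\lambda)+(z_0f_z+2i\nu)\sigma^3=0 .$$
So $\lambda=-z_3f_z/2$ and $\nu=iz_0f_z/2$, and $W$ equals $f_z$ times a form determined by $h$.

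The second term of (3.4) is therefore $f_z$ times a function determined by $h$. The first term is
$$2(z_0^2-z_3^2)f_z^2-4(\lambda^2+\nu^2)=3g^{zz}f_z^2 .$$
Since $g^{zz}<0$, both claims follow. ∎

We say that (2.3) has a *regular axis* if $\psi$, $\omega/\rho^2$ and $b=(e^\gamma-1)/\rho^2$ are smooth on $N$. Its *Cartesian tetrad* is
$$h^C_0=\tilde h_0,\quad h^C_1=\cos\theta\,\tilde h_1-\sin\theta\,\tilde h_2,\quad h^C_2=\sin\theta\,\tilde h_1+\cos\theta\,\tilde h_2,\quad h_3^C=\tilde h_3.$$
Here the rotation angle is the coordinate $\theta$, as in [3]. With $K=(-y,x,0)$ we have
$$h^C_i=e^{\psi-\gamma}e_i+e^\psi\omega\rho^{-2}K_i\,\partial_t,\qquad e_i=\partial_i+b\,K_iK^l\partial_l .$$
Hence $h^C$ is regular. For $t$-independent $U$, the equation $\mathcal DU=0$ reduces to
$$\sigma^ie_iU=0.\tag{3.5}$$

**Theorem 2.**

*(a) Up to equivalence, a regular tetrad has at most one regular mate.*

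*(b) The Cartesian tetrad has no regular mate.*

*(c) Let (2.3) have a regular axis. Over every ball centred on the axis with closure in $N$, there is a pair of regular mates.*

*Proof.* (a) Let $U_1,U_2$ give two regular mates of $h$, with axis functions $f_1,f_2$. By (3.3), the closed sets
$$\{f_1'=0\},\qquad\{f_2'=0\},\qquad\{f_1'=f_2'\}$$
cover a segment of the axis. One of them therefore contains an interval. On that interval one of $U_1-C$, $U_2-C$, $U_1-U_2C$ vanishes, for a constant diagonal $C$ of determinant one.

Each of these is an equivariant solution, so by Lemma 2 it vanishes everywhere. The first two cases are excluded by the definition of a mate. Hence $U_1=U_2C$.

(b) Equation (3.5) is also the equation $\mathcal DU=0$ for the auxiliary tetrad $(\partial_t,e_1,e_2,e_3)$. This is a regular tetrad of the metric it defines. Its commutators vanish on the axis, because $K_iK^l$ vanishes there to second order. Lemma 3 gives $f_z=0$, and Lemma 2 shows that $U$ is constant.

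(c) Let $\Phi$ be a real axisymmetric solution of
$$\nabla^2\Phi+b\,(x\partial_x+y\partial_y)\Phi=0.\tag{3.6}$$
The matrix
$$e_i\partial_j\Phi=\partial_i\partial_j\Phi+b\rho^{-1}\Phi_\rho K_iK_j$$
is symmetric, and it is traceless by (3.6). So $\sigma^j\partial_j\Phi$ solves (3.5). Define
$$U_\pm=\frac{1\pm i\sigma^j\partial_j\Phi}{\sqrt{1+|\nabla\Phi|^2}}\in SU(2).\tag{3.7}$$
Both matrices are equivariant, and both give
$$(\mathcal DU_\pm)U_\pm^{-1}=-\tfrac12\,\mathcal D\log(1+|\nabla\Phi|^2).$$
By Lemma 1, the two tetrads that they produce from $h^C$ have the same $V$ and $A$. Their relative factor $U_-^{-1}U_+$ has trace $2(1-|\nabla\Phi|^2)/(1+|\nabla\Phi|^2)$. They are therefore inequivalent whenever $|\nabla\Phi|$ is not constant.

On a ball centred at $z=z_*$, solve (3.6) with boundary values $(z-z_*)^2$. The solution is unique, hence axisymmetric. If $|\nabla\Phi|$ were constant, $\Phi$ would be affine along the axis. Its values at the two poles agree, so $\nabla\Phi$ would vanish identically. This contradicts the boundary values. ∎

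## 4. Asymptotically flat space-times

We now drop the axial symmetry of the Lorentz factor. Let $r=|x|$, and write $O_\infty(r^s)$ for a function whose derivatives of each order $j\geq0$ are $O(r^{s-j})$. Suppose that (2.3) has a regular axis, that $N$ contains $\{r>R\}$, and that
$$b=-\frac{M^2}{2r^4}+O_\infty(r^{-5}),\qquad M\neq0.\tag{4.1}$$
This is the usual fall-off of a vacuum field of mass $M$. For the Kerr metric it follows from
$$\frac{e^{2\gamma}-1}{\rho^2}=-\frac{4M^2}{r_+r_-\big[(r_++r_-)^2-4s^2\big]},\qquad r_\pm^2=\rho^2+(z\pm s)^2,\quad s^2=M^2-a^2 .$$

Equation (3.5) is rotation invariant. So if $X$ is a solution, each of its modes
$$X^{(k)}(x)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\alpha}\,e^{i\alpha\sigma^3/2}X(R_\alpha x)\,e^{-i\alpha\sigma^3/2}\,d\alpha$$
is a solution. The mode $X^{(0)}$ is equivariant. Put $\mathcal D_0=\sigma^i\partial_i$.

**Lemma 4.** *Every bounded non-zero matrix solution of (3.5) on $\{r>R\}$ has the form*
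$$X=X_d+O_\infty(r^{d-1}),$$
*where $X_d\ne0$ is homogeneous of integer degree $d$ and $\mathcal D_0X_d=0$. Either $d=0$ and $X_d$ is constant, or $d\le-2$.*

*Proof.* Suppose $X=O(r^{d+1/2})$ with $d$ an integer. This holds for $d=0$. Interior estimates on dyadic annuli give $X=O_\infty(r^{d+1/2})$, and hence $\mathcal D_0X=O_\infty(r^{d-5/2})$.

For non-integer $s$, an exterior Poisson equation with source $O_\infty(r^{s-2})$ has a solution $O_\infty(r^s)$ (Meyers [14], with interior estimates). Apply $\mathcal D_0$ to such a solution of $\nabla^2Z_1=\mathcal D_0X$. This gives $Z=O_\infty(r^{d-3/2})$ with $\mathcal D_0(X-Z)=0$.

Expanding $X-Z$ in spherical harmonics gives $X=X_d+O_\infty(r^{d-1})$ with $\mathcal D_0X_d=0$. A solution of degree $0$ is constant, and there is none of degree $-1$. If $X_d=0$, repeat the argument with $d-1$. It remains to show that $X=0$ if $X$ decays faster than every power.

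In that case each mode decays faster than every power. On a mode, $\partial_\theta$ acts algebraically. Since $|bK|=O(r^{-3})$, it follows that
$$|\mathcal D_0X^{(k)}|\le C_kr^{-3}|X^{(k)}|.$$
Now $\mathcal D_0=r^{-2}(\sigma\cdot x)(r\partial_r-\sigma\cdot L)$, where $L=-ix\times\nabla$. The operator $\sigma\cdot L$ is self-adjoint on the sphere and has integer spectrum. Take $\tau\in\mathbb Z+\frac12$, use $\log r$ as variable, and integrate by parts. This gives
$$\|r^\tau Y\|\le2\,\|r^{\tau+1}\mathcal D_0Y\|\qquad\text{in }L^2(r^{-3}d^3x)$$
for rapidly decreasing $Y$ that vanishes near the origin.

Choose $R_1>R$ with $C_kR_1^{-2}\le\frac14$. Let $Y$ be $X^{(k)}$ times a cut-off equal to $0$ for $r\le R_1$ and to $1$ for $r\ge R_1+1$. Absorbing the bulk term gives $\|r^\tau Y\|\le C(R_1+1)^{\tau}$, with $C$ independent of $\tau>0$. Letting $\tau\to\infty$ shows that $X^{(k)}=0$ for $r>R_1+1$. By Aronszajn's theorem every mode vanishes on $\{r>R\}$, so $X=0$. ∎

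**Theorem 3.** *Assume (4.1). Let $\Lambda$ be a time-independent Lorentz factor that is bounded near infinity and preserves $V$ and $A$ of the Cartesian tetrad. Then $\Lambda$ is constant.*

*Proof.* The exterior region is simply connected, and $\operatorname{tr}U^\dagger U=2\Lambda^0{}_0$. So $U$ is a bounded solution of (3.5) there. By Lemma 4 it has a limit at infinity, which we normalize to $1$ by a constant right factor. Then
$$U=1+X,\qquad X=q_0+q_j\sigma^j=O_\infty(r^{-2}).$$
The condition $\det U=1$ reads
$$2q_0=-\det X=q_jq_j-q_0^2.\tag{4.2}$$
The traceless part of (3.5) is $e_kq_0+i\varepsilon_{kij}e_iq_j=0$. Applying $e_k$ shows that every solution of (3.5) satisfies
$$e_ke_kq_0=-i\,\mathcal Nq,\qquad \mathcal Nq=\varepsilon_{kij}\,(e_ke_i^l)\,\partial_lq_j.\tag{4.3}$$
By (4.1), $\mathcal N=\mathcal N_0+O_\infty(r^{-4})\partial$, where
$$\mathcal N_0q=\varepsilon_{kij}\,\partial_k(b_0K_iK^l)\,\partial_lq_j,\qquad b_0=-M^2/2r^4 .$$

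We need the action of $\mathcal N_0$ on a gradient. Put $G=\Phi_\theta/\rho$. The $\rho$ and $z$ components of $K^l\partial_l\nabla\Phi$ are those of $\rho\nabla G$. Hence
$$\mathcal N_0\nabla\Phi=\operatorname{div}(b_0\rho\,K\times\nabla G)=-\frac{M^2}{2\rho}\,(\beta_\rho G_z-\beta_zG_\rho),\qquad \beta=\rho^3/r^4.\tag{4.4}$$
Note also that a traceless solution of $\mathcal D_0X_d=0$, homogeneous of degree $d\le-2$, has the form $\sigma^j\partial_j\Phi$. Here $\Phi$ is harmonic and homogeneous of degree $d+1$.

*Step 1: there is no term of degree $-2$.* By (4.2), $q_0=O_\infty(r^{-4})$, so such a term is traceless. Thus $q=c\,\nabla r^{-1}+O_\infty(r^{-3})$, and (4.2) gives $q_0=\frac12c^2r^{-4}+O_\infty(r^{-5})$.

The left side of (4.3) is then $6c^2r^{-6}+O(r^{-7})$. The right side is $O(r^{-7})$, by (4.4) with $G=0$. Hence $c=0$ and $X=O_\infty(r^{-3})$.

*Step 2: $X$ is equivariant.* Suppose that $\hat X=X-X^{(0)}$ is non-zero, with leading degree $d\le-3$. Its scalar part $\hat q_0$ is $q_0$ minus its average over $\theta$. We have
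$$\det X=\det X^{(0)}+O_\infty(r^{d-3}),$$
and $\det X^{(0)}$ is axisymmetric. So (4.2) gives $\hat q_0=O_\infty(r^{d-3})$.

The leading term of $\hat X$ is therefore $\sigma^j\partial_j\Phi$. The function $\Phi\neq0$ is harmonic, has degree $-\ell-1=d+1$, and has zero average over $\theta$.

Apply (4.3) to $\hat X$. The term $\mathcal N_0\nabla\Phi$ is homogeneous of degree $d-4$, and all other terms are $O(r^{d-5})$. Hence $\mathcal N_0\nabla\Phi=0$. Since $M\ne0$, (4.4) shows that $\nabla G$ and $\nabla\beta$ are parallel in each meridian half-plane.

The function $G/\beta^{\ell+2}$ has degree zero. Its gradient in the half-plane is thus parallel to $\nabla\beta$ and orthogonal to $x$. Since $x\cdot\nabla\beta=-\beta\neq0$, this gradient vanishes. Therefore $G=C(\theta)\beta^{\ell+2}$, and
$$r^{2\ell+1}\Phi_\theta=C(\theta)\,\rho^{3\ell+7}\,r^{-2\ell-7}.$$
The left side is a polynomial of degree $\ell$. The right side vanishes to order greater than $\ell$ at $(0,0,1)$. So $\Phi_\theta=0$, and hence $\Phi=0$, a contradiction.

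*Step 3.* Now $U$ is equivariant, so it is constant on $\{r>R\}$ by Theorem 2(b). Aronszajn's theorem extends this to $N$. ∎

For a general regular tetrad, conditions at infinity do not remove the mate. Indeed, for large $R$ the function $(R/r)^{1/2}$ is a supersolution of (3.6). Solve (3.6) on expanding annuli with these boundary values and pass to a limit. This gives an axisymmetric solution with $\Phi=1$ on $r=R$ and $0\le\Phi\le(R/r)^{1/2}$. Its gradient tends to zero at infinity without vanishing identically. So (3.7) gives two mates, both asymptotic to $h^C$. In particular, such pairs exist in the far region of the Kerr space-time.

## 5. Energy and momentum densities

We use the coordinates $(t,\rho,\theta,z)$ and $h=\sqrt{-g}$. The Einstein and Landau-Lifshitz complexes of [4] are
$$hE^\mu{}_\nu=\frac1{4\pi}\partial_\lambda\big(hS_\nu{}^{\mu\lambda}\big),\qquad hL^{\mu\nu}=\frac1{4\pi}\partial_\lambda\big(h^2g^{\mu\beta}S_\beta{}^{\nu\lambda}\big),$$
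where
$$S^{\beta\mu\lambda}=\tfrac14\big(T^{\beta\mu\lambda}+T^{\mu\beta\lambda}-T^{\lambda\beta\mu}\big)+\tfrac12\big(g^{\beta\lambda}V^\mu-g^{\beta\mu}V^\lambda\big).$$
Inserting (2.1) gives
$$\Delta S_\beta{}^{\mu\lambda}=-\tfrac12\Omega^{\mu\lambda}(\partial_\beta)+\tfrac12\big(\delta^\lambda_\beta\Delta V^\mu-\delta^\mu_\beta\Delta V^\lambda\big).\tag{5.1}$$
For time-independent tetrads $\Omega(\partial_t)=0$, and so
$$\Delta(hE^t{}_t)=-\frac1{8\pi}\,\partial_\lambda\big(h\,\Delta V^\lambda\big).$$
Thus the Einstein energy density is preserved exactly when $\Delta V$ is divergence-free. All the mates found above have equal Einstein energy densities. The momentum densities are more restrictive.

**Theorem 4.** *Let $\mu_\pm=e^\gamma(\rho e^{-2\psi}\pm\omega)$. A factor $\Lambda(\rho,z)$ on $D$ preserves $V$, $A$, $hE^t{}_\nu$ and $hL^{t\nu}$ of the diagonal tetrad if and only if one of the following holds:*

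1. *$\Lambda$ is constant;*
2. *$\mu_\pm$ is constant on $D$, and $\Lambda$ has the form (2.5) with the same sign.*

*If the boundary of $D$ contains a point of a regular axis, only the first case occurs.*

*Proof.* By Theorem 1 we may assume (2.5). Then $\Delta V=0$ and $\Omega(\partial_t)=\Omega(\partial_\theta)=0$. Moreover $g^{t\beta}$ vanishes unless $\beta=t$ or $\theta$. So (5.1) shows that $hE^t{}_t$, $hE^t{}_\theta$ and all $hL^{t\nu}$ are unchanged.

For $i,j\in\{\rho,z\}$ we have
$$h\,\Omega^{tj}(\partial_i)=h\,k^te^{\psi-\gamma}\chi_{ij}=\mu_\pm\chi_{ij}.$$
Since $\chi$ is harmonic,
$$\Delta(hE^t{}_i)=-\frac1{8\pi}\,\chi_{ij}\,\partial_j\mu_\pm .$$
If $\chi$ is affine, then $\Lambda$ is constant. Otherwise the Hessian of $\chi$ is invertible except at isolated points, and the change vanishes exactly when $\mu_\pm$ is constant.

Near a regular axis, $\mu_\pm=\rho e^{-2\psi}+O(\rho^2)$, which is not constant. ∎

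## 6. Discussion and conclusion

The invariance found in [4] is the constant case of a general criterion: a Lorentz factor preserves $V$ and $A$ exactly when its spin matrix solves $\sigma^ah_aU=0$. Theorem 4 gives the converse of that invariance for factors depending on $\rho$ and $z$.

The number of tetrads with given $V$ and $A$ depends on the axis. Away from it, the diagonal tetrad has an infinite-dimensional family of mates. Smoothness on the axis reduces the number of symmetric tetrads to at most two in every stationary axisymmetric space-time, and this bound cannot be lowered. The Cartesian tetrad is determined by its two vectors among all regular tetrads. For non-zero mass it is also determined among all bounded stationary ones.

Lemma 1 holds for arbitrary factors, but Theorems 1–4 concern time-independent ones. We have not classified time-dependent mates.
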